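\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newenvironment{prf}{{\bf Proof.}}{\hfill $\diamond$}

\def\SL{\text{\rm SL}}
\def\SU{\text{\rm SU}}
\def\GU{\text{\rm GU}}
\def\Spin{\text{\rm Spin}}
\def\Ind{\text{\rm Ind}}
\def\Hom{\text{\rm Hom}}
\def\End{\text{\rm End}}
\def\tr{\text{\rm tr}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}

\begin{document}

\title[Irreducible tensor products]{On irreducible tensor products of finite orthogonal and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a finite orthogonal or spin group of Witt index at least~$8$, the tensor
product of two non-trivial irreducible modules in non-defining characteristic
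is always reducible. For $\SU_n(q)$ with $n \geq 16$, the only irreducible
products are two products of Weil modules of $\SU_n(2)$; if $q = 2$ and
$3 \mid n$, we prove this for the modules which extend to $\GU_n(2)$.
\end{abstract}

\maketitle

\section{Introduction}

By Aschbacher's theorem \cite{Asch} and the books \cite{KL,BHRD}, the
classification of the maximal subgroups of the finite classical groups comes
down to one question. Given a quasisimple group~$G$, absolutely irreducible on
the natural module of a classical group~$X$, when is $N_X(G)$ maximal in~$X$?
Hiss \cite{Hiss} answers it for the representations of smallest degree. There,
overgroups in the tensor product classes $\mathcal{C}_4$ and~$\mathcal{C}_7$ are
ruled out by the minimality of the degree. In general, one has to know all
irreducible tensor products of~$G$.

For groups of Lie type in non-defining characteristic, this problem was taken up
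by Magaard and Tiep \cite{MT}. They proved that there are no such products for
the linear groups, nor for the unitary and orthogonal groups with $q \geq 4$.
The fields with two and three elements were left open, and they reappear as an
exception in the work of Magaard, R\"ohrle and Testerman \cite{MRT}. Over these
fields, infinite series of irreducible tensor products do exist for symplectic
and unitary groups (see \cite{MT,MMT}).

We settle the problem for the orthogonal and spin groups of Witt index at
least~$8$, for every~$q$ and every non-defining characteristic: there are no
irreducible tensor products. For $\SU_n(q)$, $n \geq 16$, we show that there are
only two, both formed from Weil modules of $\SU_n(2)$. One unitary case is not
covered: if $q = 2$ and $3 \mid n$, we assume that the factors extend to
$\GU_n(2)$. The precise statement is Theorem~\ref{Main}, and its consequence for
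maximal subgroups is Corollary~\ref{Max}.

The proof begins with a dimension count in a parabolic subgroup, a method used
in \cite{MT,MMT,MRT}. We organize it by the rank of a module in the sense of
Howe (see \cite{GH}; compare \cite{GMST}). The count shows that an irreducible
product fills out more than half of a Harish-Chandra induced module. This alone
gives no contradiction, and the new step comes next. The intertwining operator
of the induced module has to act as a scalar on certain weight spaces. Its
action there is a finite analogue of Shahidi's local coefficient \cite{Sh}. We
deduce that the local coefficient of a smaller group vanishes, which is
impossible by the theorem of Howlett and Lehrer \cite{HL}. No decomposition
numbers are needed, apart from those of the Weil characters.

\section{Weights of unipotent radicals}\label{Weights}

Let $q$ be a power of the prime~$p$, and let~$k$ be an algebraically closed field
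of characteristic $\ell \neq p$. Modules are finite-dimensional over~$k$. We
treat two cases together.

\smallskip
\noindent
(O) Here $\E = \F_q$, and~$N$ is an $\E$-space with a quadratic form~$Q$ whose
polar form $(\ ,\ )$ is non-degenerate. Put $G := \Spin(N)$ and $d := 2$.

\smallskip
\noindent
(U) Here $\E = \F_{q^2}$, and~$N$ is an $\E$-space with a non-degenerate
hermitian form $(\ ,\ )$, linear in the first variable. Put $Q(v) := (v,v)$,
$G := \SU(N)$ and $d := 1$.

\smallskip
\noindent
Let~$n$ be the dimension and~$t$ the Witt index of~$N$. A vector~$v$ is singular
if $Q(v) = 0$. A non-degenerate subspace~$N'$ gives a subgroup $G(N') \leq G$ of
the same kind. We identify $p$-elements of~$G$ with the isometries they induce.

Let $T \leq N$ be totally singular, with stabilizer~$P_T$. Write~$U_T$ for the
unipotent radical of~$P_T$, and~$Z_T$ for the subgroup of~$U_T$ centralizing
$T^\perp$. If $T = \langle x \rangle$ we write $U_x$ and~$Z_x$; in case~(O) we
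have $Z_x = 1$. A \emph{splitting} for~$T$ is a decomposition
$N = (T \oplus T^*) \perp N_1$ with~$T^*$ totally singular. It identifies
$T^\perp/T$ with~$N_1$.

For $v \in x^\perp$, let $u(x,v) \in U_x$ act on $x^\perp$ by
$w \mapsto w - (w,v)x$. This determines $u(x,v)$ modulo~$Z_x$. If~$v$ is
singular, we take the element $w \mapsto w + (w,x)v - (w,v)x$, so that
$u(v,x) = u(x,v)^{-1}$.

Fix a non-trivial character $\F_q \to k^*$, and let~$\psi$ be its composition with
the trace $\E \to \F_q$. By a \emph{form} on~$T$ we mean an alternating form in
case~(O) and a skew-hermitian form in case~(U). The characters of~$Z_T$
correspond to the forms~$b$ on~$T$, and those of $U_T/Z_T$ to the linear maps
$\beta \colon T \to T^\perp/T$, by
$$u(x,x') \mapsto \psi(b(x,x')), \qquad u(x,v) \mapsto \psi((\beta(x),v)).$$
If $T = \langle x \rangle$, we identify~$\beta$ with the vector $\beta(x)$. For a
$G$-module~$A$ we write $A_b$ and~$A_\beta$ for the eigenspaces, and we call~$b$
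or~$\beta$ a \emph{weight} of~$A$ if its eigenspace is non-zero.

\begin{dfn}
{\rm
(a) The \emph{level} of~$A$ is the largest~$j$ such that~$A$ has a weight~$b$ of
rank~$dj$.

(b) We call~$A$ \emph{pure} if, for each singular $x \neq 0$, all weights
$y \in x^\perp/x$ of~$A$ are singular. Let $\pi(x) \in kU_x$ be the sum of the
idempotents of the singular characters~$y$, including $y = 0$. It commutes
with~$P_x$.
}
\end{dfn}

\noindent
We shall use the following standard facts.

\begin{rem}\label{Facts}
{\rm
(a) The level is~$0$ exactly if~$G$ acts trivially. If~$A$ has level at least~$j$
and $dj < t$, then by Witt's theorem every non-degenerate form on every totally
singular $dj$-space is a weight of~$A$.

(b) If~$b$ is non-degenerate on~$T$, then~$U_T$ has a unique irreducible
module~$H_b$ lying over~$b$, and $H_b \otimes H_{-b}$ is the regular module of
$U_T/Z_T$.

(c) Let $\dim T = d$ and $b \neq 0$, fix a splitting, and let $R \leq N_1$ be
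totally singular. The $u(x,r)$ with $x \in T$, $r \in R$ generate an abelian
group; let $A_b^R$ be its fixed space in~$A_b$. The group~$U_T$ permutes its
eigenspaces in~$A_b$ transitively, with stabilizer $U^R := C_{U_T}(R)$. For
$G$-modules~$V$ and~$W$, projection therefore gives an isomorphism
\begin{equation}\label{FJ}
(V_b \otimes W_{-b})^{U_T} \cong (V_b^R \otimes W_{-b}^R)^{U^R}
\end{equation}
of modules for the stabilizer of~$R$ in $G(N_1)$.
}
\end{rem}

\begin{lem}\label{Norm}
Let~$R$ be totally singular, $0 \neq x \in R$ and $y \in R^\perp$. Let $w \in A$ be
fixed by~$Z_x$, and assume that $u(x,v)w = \psi((y,v))w$ for all
$v \in R^\perp$. Then $\pi(x)w = w$ if~$y$ is singular, and $\pi(x)w = 0$
otherwise. In particular, if~$A$ is pure, then the image of every
weight~$\beta$ of~$A$ is totally singular.
\end{lem}
\begin{prf}
The weights of~$U_x$ occurring in~$w$ lie in $y + R$, and~$Q$ is constant on this
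coset. For the last claim take $R = T$ and $y = \beta(x)$.
\end{prf}

\begin{lem}\label{Rigid}
Let~$A$ be pure, $t > 2d$ and $\dim T = d$. Let $\beta \colon T \to N_1$ be an
injective weight of~$A$ with image~$R$. In case~{\rm (U)} assume that~$Z_R$ acts
trivially on~$A_\beta$. Then $U_R \cap G(N_1)$ acts trivially on~$A_\beta$.
\end{lem}
\begin{prf}
This group is generated by the $u(r,z)$ with $r = \beta(x) \in R$ and
$z \in N_1 \cap R^\perp$ singular. Suppose that $u(r,z)$ has an eigenvector
$w \in A_\beta$ with eigenvalue different from~$1$.

We may assume that~$w$ is fixed by~$Z_z$. In case~(O) there is nothing to prove.
In case~(U), choose~$w$ as an eigenvector of $U_R \cap G(N_1)$, of weight~$y$ say.
Then $(y,z) \neq 0$, so the $Z_z$-conjugates of~$y$ are distinct. They all take the
same value on $u(r,z)$, and we replace~$w$ by its $Z_z$-average.

As $z \perp R$, the vector~$w$ is also fixed by $u(x',z)$ for all $x' \in T$. Hence
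it is fixed by $Z_{\langle x,z \rangle}$. Let~$\beta'$ be a weight of
$U_{\langle x,z \rangle}$ occurring in~$w$. Then
$\beta'(x) \in r + T + \langle z \rangle$, while $\beta'(z)$ is orthogonal to
$T + \langle z \rangle$ but not to~$r$. So $(\beta'(z),\beta'(x)) \neq 0$, contrary to
Lemma~\ref{Norm}.
\end{prf}

\section{An intertwining operator}\label{Intertwiner}

Fix a totally singular subspace~$T$ of dimension~$d$ and a splitting. Let
$P = UL$ and $P^- = U^-L$ be the stabilizers of~$T$ and~$T^*$. Choose
$s \in \langle Z_T, Z_{T^*} \rangle \cong \SL_2(q)$ interchanging~$T$ and~$T^*$.
Then~$s$ normalizes~$L$ and centralizes $L_0 := C_L(Z_T)$, which contains
$G(N_1)$.

An $L$-module is called pure if it is pure for $G(N_1)$. A character
$\xi \colon T \to N_1$ of~$U$ is \emph{anisotropic} if $Q(\xi(x)) \neq 0$ for all
$x \neq 0$. For an $L$-module~$A$ put
$$I(A) := \{ f \colon G \to A \mid f(u^-mg) = mf(g) \text{ for } u^- \in U^-,\ m \in L,\ g \in G \}.$$
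The group~$G$ acts on $I(A)$ by right translation.

\begin{lem}\label{BigCell}
If~$A$ is pure and~$\xi$ is anisotropic, then $f \mapsto f(1)$ is an isomorphism
$I(A)_\xi \to A$.
\end{lem}
\begin{prf}
It suffices to show that each $f \in I(A)_\xi$ is supported on $P^-U$. Suppose that
$f(g) \neq 0$ with $g \notin P^-U$, and put $T' := g^{-1}T^*$. Then there is
$0 \neq x \in T$ orthogonal to~$T'$. For $v \in (T+T')^\perp$, the element $u(x,v)$
lies in $U \cap P_{T'}$, and its $g$-conjugate multiplies $f(g)$ by
$\psi((\xi(x),v))$.

We claim that there is a singular $y \in T'^\perp$ with $(y,v) = (\xi(x),v)$ for all
these~$v$. If $x \in T'$, the elements $u(x,v)$ lie in~$U_{T'}$, and $y = 0$ will do.
Otherwise they induce elements of the group~$U_x$ of the space $T'^\perp/T'$. We
decompose $f(g)$ into weight vectors for this group and use that~$A$ is pure.

It follows that $y + x' = \xi(x) + x''$ for some $x' \in T'$ and $x'' \in T$. The left
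hand side is singular and the right hand side is not, a contradiction.
\end{prf}

\smallskip
\noindent
Let $(e_i)$ and $(f_i)$ be dual bases of~$T$ and~$T^*$. An element $u \in U$ is
determined by vectors $y_i \in N_1$ and a matrix $(a_{ij})$, through
$$uf_i = f_i + y_i + \sum_j a_{ij}e_j, \qquad uv = v - \sum_i (v,y_i)e_i \quad (v \in N_1).$$
Then $\xi(u) = \psi(\sum_i (\xi(e_i),y_i))$. Conjugation by $g \in G(N_1)$ replaces
$y_i$ by~$gy_i$ and keeps the~$a_{ij}$.

Call~$u$ \emph{regular} if $(a_{ij})$ is invertible, that is, if
$u \in P^-sU^-$. Then there is a unique $m(u) \in L$ with $m(u)u \in U^-sU^-$. Put
$$F(\xi) := \sum_{u \text{ regular}} \xi(u)\, m(u) \in kL.$$

\begin{rem}\label{PropM}
{\rm
Let $u \in U$ be regular.

(a) We have $m(gug^{-1}) = g\,m(u)g^{-1}$ for $g \in G(N_1)$. If all~$y_i$ lie in a
non-degenerate subspace $N_2 \leq N_1$, then $m(u)$ may be computed in
$G(T \oplus T^* \oplus N_2)$. Both claims follow from uniqueness.

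(b) If the~$y_i$ are linearly independent and $m(u)$ fixes $v \in N_1$, then~$v$ is
orthogonal to all~$y_i$. To see this, write $m(u)uu_1^- = u_2^-s$ with
$u_1^-, u_2^- \in U^-$, and $u_1^-v = v + \sum_i c_if_i$. Applying both sides to~$v$
gives $m(u)(v + \sum_i c_iy_i) = v$ and $\sum_i c_ia_{ij} = (v,y_j)$. So all~$c_i$
vanish, and the claim follows.

(c) Let $N_2 = (R \oplus R^*) \perp N'$ be a splitting, and suppose that
$y_i = r_i + y_i'$ with $r_i \in R$ and $y_i' \in N'$. Let~$u'$ have the
coordinates~$y_i'$ and~$a_{ij}$. Then $m(u) \in (U_R \cap G(N_2))\, m(u')$. Indeed,
let~$\lambda$ be a cocharacter of the algebraic group underlying $G(N_2)$ which acts
on $R$, $N'$ and~$R^*$ with weights $2$, $0$ and~$-2$. Then
$\lambda(c)u\lambda(c)^{-1}$ tends to~$u'$ as $c \to 0$. Since~$m$ is an equivariant
morphism on the open set of regular elements, $\lambda(c)m(u)\lambda(c)^{-1}$ tends to
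$m(u')$.
}
\end{rem}

Let~$A^s$ denote~$A$ with $m \in L$ acting as $sms^{-1}$. By the theorem of Howlett and
Lehrer \cite{HL} (see also \cite{DD}), which holds whenever $\ell \neq p$, the map
sending~$f$ to $g \mapsto \sum_{u \in U} f(ug)$ is an isomorphism from $I(A)$ onto
$\Ind_P^G(A)$. Translating by~$s$, we obtain an isomorphism of $G$-modules
$$J \colon I(A) \to I(A^s), \qquad (Jf)(g) := \sum_{u^- \in U^-} f(su^-g).$$

\begin{lem}\label{Invertible}
Let~$A$ be pure and~$\xi$ anisotropic. Then $(Jf)(1) = F(\xi)f(1)$ for
$f \in I(A)_\xi$, and $F(\xi)$ acts invertibly on~$A$.
\end{lem}
\begin{prf}
By Lemma~\ref{BigCell}, only the~$u^-$ with $su^- \in P^-U$ contribute to $(Jf)(1)$.
They correspond bijectively to the regular $u \in U$, by $su^- \in U^-m(u)u$. This
gives the formula. As~$A^s$ is pure as well, the second claim follows from
Lemma~\ref{BigCell} and the bijectivity of~$J$.
\end{prf}

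\begin{prop}\label{NotConstant}
Let $t \geq 8$ and let~$A$ be a pure $L$-module. Let
$N_1 = (T_1 \oplus T_1^*) \perp N_2$ be a splitting with $\dim T_1 = d$. Suppose that~$A$
has an injective weight $\beta \colon T_1 \to N_2$, with image~$R$, such that
$U_R \cap G(N_2)$ acts trivially on~$A_\beta$. Then the $F(\xi)$, for anisotropic~$\xi$,
do not all induce the same operator on~$A$.
\end{prop}
\begin{prf}
Suppose that they do. Choose a splitting $N_2 = (R \oplus R^*) \perp N'$, a basis $(r_i)$
of~$R$, and an anisotropic $\xi_0 \colon T \to N'$. For every linear map
$\sigma \colon T \to R^*$, the map $\xi_0 + \sigma$ is anisotropic. Hence
\begin{equation}\label{Zero}
\sum_\sigma \psi\Big(-\sum_i (\sigma(e_i),r_i)\Big) F(\xi_0 + \sigma) = 0 \quad \text{on } A.
\end{equation}
Put $U_1 := U_{T_1} \cap G(N_1)$, and let $e \in kU_1$ be the idempotent of~$\beta$. We
multiply~(\ref{Zero}) by~$e$ on both sides and evaluate.

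By Remark~\ref{PropM}(a), $e\,m(u)e$ is constant on the $U_1$-orbits of regular
elements. Let $\xi = \xi_0 + \sigma$. If some~$y_i$ is not orthogonal to~$T_1$, then
$g \mapsto \xi(gug^{-1})\xi(u)^{-1}$ is a non-trivial character of~$U_1$, because
$\xi \colon T \to N_2$ is injective. So the orbit of~$u$ contributes nothing to
$eF(\xi)e$. Only the~$u$ with all $y_i \in T_1 \oplus N_2$ remain. The sum over~$\sigma$
then selects, up to a power of~$p$, those for which the $R$-component of~$y_i$
is~$r_i$.

For such a~$u$, the $N_2$-components of the~$y_i$ are linearly independent. So~$u$ is
$U_1$-conjugate to the element obtained by deleting the $T_1$-components. At the
cost of another power of~$p$, we may thus restrict to $y_i \in N_2$. Now $m(u)$
centralizes~$T_1$, so that $e\,m(u)e = 0$ unless $m(u)$ fixes~$R$ pointwise. By
Remark~\ref{PropM}(b), we are left with $y_i = r_i + y_i'$, where $y_i' \in N'$. By
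Remark~\ref{PropM}(c), $m(u)$ then acts on~$A_\beta$ as $m(u')$.

We conclude that $F'(\xi_0)$ annihilates~$A_\beta$, where~$F'$ is defined like~$F$ for
the group $G' := G(T \oplus T^* \oplus N')$. The space~$A_\beta$ is a module for
$L \cap G'$. It is fixed by $u(x,v)$ for all singular $x \in N'$ and all
$v \in T_1 + R$. Lemma~\ref{Norm}, applied to $T_1 + R + \langle x \rangle$, shows that it is
pure. This contradicts Lemma~\ref{Invertible} for~$G'$.
\end{prf}

\section{The main result}

We recall the Weil modules of $\SU_n(q)$. They are the non-trivial composition
factors of the Weil representation, which has degree~$q^n$. For $n \geq 14$ we use the
following facts (see \cite{GMST,HM}).

Every Weil module has dimension at least $(q^n - q)/(q+1)$. If~$T$ is a maximal
totally singular subspace, the fixed space of~$Z_T$ in the Weil representation has
dimension at most~$q$. If $q = 2$ and $\ell \neq 3$, the Weil representation is the sum of
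three irreducible modules $\zeta_0$, $\zeta_1$ and $\zeta_2 = \zeta_1^*$, the eigenspaces
of the centre of $\GU_n(2)$. If $q = 2$ and $\ell = 3$, there is just one Weil module.
Finally, a non-trivial irreducible module in which~$U_x$ has no non-trivial linear
character is a Weil module \cite[Section~2]{GMST}. This applies to the irreducible
modules of level~$1$, since a weight $y \neq 0$ of~$U_x$ gives a non-degenerate weight on
$\langle x,x' \rangle$ for each singular $x' \perp x$ with $(y,x') \neq 0$.

\begin{hyp}\label{Basic}
{\rm
Let~$G$ be as in (O) or~(U), with $t \geq 8$. Let~$V$ and~$W$ be non-trivial
irreducible $kG$-modules, and put $M := V \otimes W$. If $G = \SU_n(2)$ with $3 \mid n$,
assume that~$V$ and~$W$ extend to $\GU_n(2)$.
}
\end{hyp}

If $G = \SU_n(2)$ and $3 \nmid n$, then all $G$-modules extend to $\GU_n(2)$. In the next
two lemmas we assume that~$M$ is irreducible, and that $q \leq 3$ in case~(U).

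For $j = 1, 2$ and a totally singular subspace~$T$ of dimension~$dj$, put
$$S_j := \bigoplus_b (V_b \otimes W_{-b})^{U_T}, \qquad \rho_j := [G\colon\!P_T] \dim S_j / \dim M,$$
where~$b$ runs through the non-degenerate forms on~$T$. Then~$S_j$ is a direct summand
of the restriction of~$M$ to~$P_T$. By Frobenius reciprocity, each non-zero submodule
or quotient of~$S_j$ has dimension at least $\dim M/[G\colon\!P_T]$. Hence
\begin{equation}\label{Lower}
\rho_j \geq 1 \text{ if } S_j \neq 0, \qquad \rho_j \geq 2 \text{ if } S_j \text{ is reducible}.
\end{equation}
We write $S := S_1$, and we use the notation of Section~\ref{Intertwiner} for the
corresponding subspace~$T$. Notice that~$S$ is an $L$-module induced from~$L_0$.

\begin{lem}\label{Counting}
After interchanging~$V$ and~$W$ if necessary, $V$ has level~$1$. The $L$-module~$S$ is
irreducible, and so is the $UL_0$-module~$W_b$ for each form $b \neq 0$ on~$T$.
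Moreover, one of the following holds.

{\rm (a)} We have $G = \SU_n(2)$, and~$W$ has level~$1$.

{\rm (b)} The level of~$W$ is at least~$3$, and that of the $G(N_1)$-module~$S$ is at
least~$2$.
\end{lem}
\begin{prf}
We first bound~$\rho_j$. With all products starting at $i = 0$, define in case~(O)
$$c_j(r) := \prod_{i<j}(1 - q^{2i-2r}), \qquad \eta_j := \prod_{i<2j}\frac{1 + q^{1+i-t}}{(1 - q^{i-t})^2},$$
and in case~(U)
$$c_j(r) := \prod_{i<j}(1 - (-q)^{i-r}), \qquad \eta_j := \prod_{i<j}\frac{1 + q^{1+2i-n}}{(1 - q^{2i-2t})^2}.$$
Let~$\nu_j$ be the proportion of non-degenerate forms on a $dj$-space, and put
$\kappa_j := \nu_j/\prod_{i<dj}(1 - |\E|^{-i-1})$. Thus
$$\kappa_1^{-1} = 1 - q^{-2}, \quad \kappa_2^{-1} = (1 - q^{-2})(1 - q^{-4}) \qquad \text{in case (O)},$$
$$\kappa_1^{-1} = 1 + q^{-1}, \quad \kappa_2^{-1} = (1 + q^{-1})(1 - q^{-2}) \qquad \text{in case (U)}.$$
Fix a maximal totally singular subspace~$T_0$. Let $c_j(V)$ be the mean of $c_j(r)$,
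where~$dr$ runs through the ranks of the weights of~$Z_{T_0}$ on~$V$, counted with
multiplicities.

By Witt's theorem and the orders of the isometry groups, a form of rank~$dr$ on~$T_0$
has a non-degenerate pullback under a proportion $\nu_jc_j(r)$ of all linear maps
$\E^{dj} \to T_0$. Let~$v_j$ be the proportion of~$V$ occupied by the~$V_b$ with~$b$
non-degenerate on a given $dj$-space~$T$, and define~$w_j$ likewise for~$W$. Averaging
over the $T \leq T_0$ gives
$$v_j = \nu_jc_j(V)\Big/\prod_{i<dj}(1 - |\E|^{i-t}).$$
By Remark~\ref{Facts}(b) we have $\dim S_j = v_jw_j\dim M/(\nu_j|U_T|)$. Counting
singular vectors shows that $[G\colon\!P_T]/|U_T|$ is at most the numerator
of~$\eta_j$ divided by $\prod_{i<dj}(1 - |\E|^{-i-1})$. Therefore
\begin{equation}\label{Upper}
\rho_j \leq \eta_j\,\kappa_j\,c_j(V)\,c_j(W).
\end{equation}
As $t \geq 8$, we have $\eta_1 \leq \eta_2 < 1.27$ and $\eta_1(1 - q^{-4}) < 1$ in case~(O),
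and $\eta_1 \leq \eta_2 < 1.001$ in case~(U).

Suppose that~$V$ and~$W$ both have level at least~$2$, so that $S_2 \neq 0$. In case~(O)
we have $c_2(r) \leq 1$, and~(\ref{Upper}) gives $\rho_2 < 1.27 \cdot 64/45 < 2$. In
case~(U) we have $c_2(r) \leq \kappa_2^{-1}$, and so $\rho_2 < 1.001\,\kappa_2^{-1} < 2$.

We contradict~(\ref{Lower}) by showing that~$S_2$ is reducible. Choose
$a \in \F_{q^2}$ with $a^2 \notin \F_q$ and $a^{2(q+1)} = 1$. In case~(O), identify~$T$ with
$\F_{q^2}^2$, let~$b$ be the trace of the determinant, and let $g \in \SL(T)$ be
multiplication by~$a$. In case~(U), let $g = \text{\rm diag}(a,a^q)$ in a hyperbolic basis
for a non-degenerate form~$b$. In both cases~$g$ lies in the Levi subgroup, is
self-adjoint for~$b$, and is a polynomial in $g^2 \neq 1$. Hence~$g$ moves~$b$, and it
centralizes the common stabilizer of~$b$ and~$gb$ in the Levi subgroup. Since~$S_2$ is
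induced from the stabilizer of~$b$, Mackey's formula shows that it has a non-scalar
endomorphism (compare \cite[Chapter~2]{HHM}).

So we may assume that~$V$ has level~$1$. Then $\kappa_1c_1(V) \leq 1$, and
\begin{equation}\label{Rho1}
1 \leq \rho_1 \leq \eta_1c_1(W) < 2.
\end{equation}
Thus~$S$ is irreducible. A proper non-zero $UL_0$-submodule of~$W_{-b}$ would give
one of $(V_b \otimes W_{-b})^U$, so~$W_{-b}$ is irreducible too.

Let $R \leq N_1$ be totally singular and $0 \neq x \in R$. We claim that
\begin{equation}\label{Trivial}
U_x \cap G(N_1) \text{ acts trivially on } V_b^{\langle x \rangle}, \text{ and hence on } V_b^R.
\end{equation}
Otherwise $u(x,x')$ acts non-trivially for some singular $x' \in N_1 \cap x^\perp$, and~$V$
has a weight of rank greater than~$d$ on $T + \langle x,x' \rangle$. In particular, $Z_R$
acts trivially on~$V_b^R$. It also centralizes~$U^R$. By~(\ref{FJ}), each weight
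of~$Z_R$ therefore occupies the same proportion of $(V_b \otimes W_{-b})^U$ as of
$W_{-b}^R$. So~$S$ has level $0$, $1$ or at least~$2$, according as~$W$ has level $1$, $2$ or
at least~$3$.

It remains to discuss the levels~$1$ and~$2$ of~$W$. In case~(O) they give
$c_1(W) \leq 1 - q^{-4}$, contrary to~(\ref{Rho1}). Assume case~(U). If~$W$ has level~$1$,
then~$S$ is an irreducible module for the abelian group $L/G(N_1)$, and its dimension
is divisible by $q-1$. Hence $q = 2$.

If~$W$ has level~$2$, then by Clifford's theorem~$S$ is a sum of Weil modules of
$G(N_1)$. Take~$R$ maximal. The fixed space of~$Z_R$ occupies a proportion of at most
$q(q+1)/(q^{14} - q) < 10^{-3}$ of~$S$. Hence the weights of rank~$1$ on $T + R$ occupy a
proportion of less than~$10^{-3}$ of $\bigoplus_{b \neq 0} W_b$, and thus they account for
less than~$10^{-3}$ of $c_1(W)$. It follows that $c_1(W) \leq (1 - q^{-2})/0.999 < 0.9$, again
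contrary to~(\ref{Rho1}).
\end{prf}

\begin{lem}\label{Pure}
In case~{\rm (b)} of Lemma~{\rm \ref{Counting}}, the $L$-module~$S$ satisfies the
hypotheses of Proposition~{\rm \ref{NotConstant}}.
\end{lem}
\begin{prf}
\emph{Step 1: In case~{\rm (O)}, the module~$W$ is pure.}
The sum of the $\pi(x)$ over the points~$x$ of~$T$ commutes with~$P$. By Schur's lemma it
acts on~$W_b$, $b \neq 0$, as a scalar~$c$. By conjugacy, $c$ does not depend on $(T,b)$.

Let~$h$ be a non-degenerate form on a totally singular $6$-space~$T'$. Then
$W_h \neq 0$. For each point~$x$ of~$T'$, the idempotent $\pi(x)$ acts on~$W_h$, and on every
projective line which is non-degenerate for~$h$ these operators add up to~$c$.

Let $x \neq x'$ be points of~$T'$ with $h(x,x') = 0$. Choose a projective plane
containing them, on which~$h$ has as radical a third point of the line~$xx'$. The~$q$
lines of this plane through~$x$ other than~$xx'$ are non-degenerate. Adding their
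relations, we find $q\pi(x) + \Sigma = qc$ on~$W_h$, where~$\Sigma$ is the sum of the
$\pi(z)$ over the points~$z$ of the plane off the line~$xx'$. The same holds for~$x'$, so
$\pi(x) = \pi(x')$ on~$W_h$. Hence all points of~$T'$ give the same idempotent on~$W_h$.

Let $T'' \leq T'$ be a $3$-space on which~$h$ vanishes. Then~$W_h$ lies in the sum of the
weight spaces~$W_\beta$ of~$U_{T''}$. Each quadratic form $Q \circ \beta$ on~$T''$ has a
non-trivial zero. By Lemma~\ref{Norm}, the product of the $1 - \pi(x)$ over the points
of~$T''$ annihilates every~$W_\beta$. So the common idempotent on~$W_h$ is the identity.

Consequently, for $b \neq 0$, the vectors of~$W_b$ fixed by $\pi(x)$ for all points~$x$
of~$T$ form a non-zero $UL_0$-submodule. They thus exhaust~$W_b$. Finally, if $y \neq 0$
is a weight of~$U_x$, choose a singular $x' \perp x$ with $(y,x') \neq 0$. Then~$W_y$ lies
in~$W_b$ for a form $b \neq 0$ on $\langle x,x' \rangle$. Hence~$y$ is singular.

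\smallskip
\emph{Step 2: In case~{\rm (U)}, let~$h$ be a non-degenerate form on a totally singular
$3$-space~$T'$, and let $0 \neq x \in T'$ with $h(x,x) = 0$. Then $\pi(x) = 1$ on~$W_h$.}
Let $a = -1$ if $q = 3$, and let $a \in \F_4$ have order~$3$ if $q = 2$. For a hyperbolic pair
$(z,z^*)$, let~$r_z$ act on $\langle z,z^* \rangle$ as the scalar~$a$, and trivially on the
orthogonal complement. This element lies in~$G$ if $q = 3$. If $q = 2$, it acts on~$W$ by
the extension to $\GU(N)$. We claim:

\smallskip
\noindent
$(*)$ For each non-trivial character~$b$ of~$Z_z$, the element~$r_z$ acts on~$W_b$ as
an element of~$kU_z$.

\smallskip
\noindent
We may take $T = \langle z \rangle$ and $T^* = \langle z^* \rangle$. Write $W_b = H_b \otimes A$ and
$r_z = r' \otimes r''$ accordingly. As~$r_z$ has no non-trivial fixed point on $U/Z_T$, its
trace on $\End(H_b)$ is~$1$, and so $\tr(r') \neq 0$. Thus $\sum_{u \in U} ur_zu^{-1}$ acts as a
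non-zero multiple of $1 \otimes r''$. This sum commutes with~$UL_0$, so~$r''$ is a scalar.
This proves~$(*)$.

Choose a splitting $N = (T' \oplus T'^*) \perp N'$. The reflections of $(T',h)$ with
eigenvalue~$a$ are elements~$r_z$ with $h(z,z) \neq 0$. An element of~$U_z$ fixes~$h$ only if it
lies in~$U_{T'}$. By~$(*)$, these reflections act on~$W_h$ as elements of~$kU_{T'}$. So do all
elements of $\SU(T',h)$, as this group is contained in the group generated by the
reflections.

Write $W_h = H_h \otimes A'$. The fixed space of the $u(x,v)$, $v \in N'$, is
$H^x \otimes A'$. Here~$H^x$ is irreducible for the group~$U^x$ generated by~$Z_{T'}$ and the
$u(x',v)$ with $v \in N'$, $x' \in T'$ and $h(x',x) = 0$. Let~$B$ be the Sylow $p$-subgroup of
$\SU(T',h)$ fixing~$x$. It centralizes~$U^x$ modulo elements acting trivially on~$H^x$.
Hence~$B$ acts on $H^x \otimes A'$ by scalars, and its derived subgroup acts trivially.

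This derived subgroup consists of the $u(x,cv_0)$ with $c \in \F_q$, where $v_0 \in T'^*$ is
defined by $(v_0,x') = h(x,x')$ for $x' \in T'$. A weight~$y$ of~$U_x$ occurring in
$H^x \otimes A'$ lies in $v_0 + T'$. Thus $Q(y)$ is the trace of $(y,v_0)$, and the trivial
action of the $u(x,cv_0)$ gives $Q(y) = 0$. Since $H^x \otimes A'$ generates~$W_h$ under
$U_{T'}$, which commutes with $\pi(x)$, Step~2 follows.

\smallskip
\emph{Step 3: The module~$S$ is pure.}
Suppose that $U_x \cap G(N_1)$ has a non-singular weight~$y$ on~$S$. By~(\ref{FJ})
and~(\ref{Trivial}), it has a weight vector $w \in W_{-b}^{\langle x \rangle}$ of weight~$y$, for
some $b \neq 0$. Lemma~\ref{Norm}, applied to $T + \langle x \rangle$, gives $\pi(x)w = 0$. In
case~(O) this contradicts Step~1. In case~(U), choose a singular
$x' \in N_1 \cap x^\perp$ with $(y,x') \neq 0$. All weights~$h$ on $T + \langle x,x' \rangle$ occurring
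in~$w$ are non-degenerate with $h(x,x) = 0$, contrary to Step~2.

\smallskip
\emph{Step 4: The weight~$\beta$.}
As~$S$ has level at least~$2$, it has a non-degenerate weight~$h$ on a totally singular
$2d$-space of~$N_1$. Let~$T_1$ be a $d$-dimensional subspace on which~$h$ vanishes. Every
weight~$\beta$ of $U_{T_1} \cap G(N_1)$ occurring in~$S_h$ is injective. Lemma~\ref{Rigid},
applied to $G(N_1)$, completes the proof in case~(O).

In case~(U), let $T_1 = \langle x \rangle$ and $y = \beta(x) \in N_2$. We still have to show
that~$Z_y$ acts trivially on~$S_\beta$. Suppose not, and put $R' := \langle x,y \rangle$.
By~(\ref{FJ}) and~(\ref{Trivial}), there is a weight vector $w \in W_{-b}^{R'}$ of weight~$y$
for $U_x \cap G(N_1)$, on which~$Z_y$ acts by a non-trivial character. Then $w \in W_{h'}$ for a
form~$h'$ on $T + R'$ with radical $\langle x \rangle$ and $h'(T,y) = 0$.

Take a hyperbolic pair $(y,y^*)$ in~$N_2$. Then~$r_y$ fixes~$h'$, and an element of~$U_y$
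fixes~$h'$ only if it centralizes $T + R'$. By~$(*)$, the vector~$r_yw$ is therefore a linear
combination of the vectors~$uw$ with $u \in U_y \cap G(N_1)$ fixing~$x$. All these have
weight~$y$. But~$r_yw$ has weight $ay \neq y$, a contradiction.
\end{prf}

\smallskip
\noindent
We come to the main theorem.

\begin{thm}\label{Main}
Assume {\rm Hypothesis~\ref{Basic}}.

{\rm (a)} If $G = \Spin(N)$, then $V \otimes W$ is reducible.

{\rm (b)} If $G = \SU_n(q)$, then $V \otimes W$ is irreducible if and only if $q = 2$,
$\ell \neq 3$, and $\{V,W\} = \{\zeta_0,\zeta_i\}$ with $i \in \{1,2\}$.
\end{thm}
\begin{prf}
Suppose that~$M$ is irreducible. In case~(U) we have $q \leq 3$, since the groups
$\SU_n(q)$ with $q \geq 4$ have no irreducible tensor products by \cite{MT}. Thus
Lemma~\ref{Counting} applies.

Assume its conclusion~(b). By Lemma~\ref{Pure}, the module~$S$ is pure. As~$S$ is a
$P$-submodule of~$M$, there is a surjection $I(S) \cong \Ind_P^G(S) \to M$. Let~$K$ be its
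kernel, and let~$\xi$ be anisotropic. Each $V_b \otimes W_{-b}$ with $b \neq 0$ is a free module
for $U/Z_T$, so that $\dim M_\xi \geq \dim S$. On the other hand,
$\dim I(S)_\xi = \dim S$ by Lemma~\ref{BigCell}. Hence $K_\xi = 0$.

Since~$S$ is induced from~$L_0$, which is centralized by~$s$, there is an isomorphism
$\theta \colon S^s \to S$. Then~$\theta J$ is an endomorphism of $I(S)$. The image of
$\theta J(K)$ in~$M$ is a submodule without the weight~$\xi$, and so it is zero. Thus~$\theta J$
preserves~$K$ and induces a scalar~$\gamma$ on~$M$. As $K_\xi = 0$, it acts as~$\gamma$ on
$I(S)_\xi$ for every anisotropic~$\xi$. By Lemma~\ref{Invertible}, all the $F(\xi)$ act on~$S$ as
$\gamma\theta^{-1}$. This contradicts Lemma~\ref{Pure} and Proposition~\ref{NotConstant}.

So $G = \SU_n(2)$, and~$V$ and~$W$ are Weil modules. As $V \otimes V$ and $V \otimes V^*$ are
reducible, we get $\ell \neq 3$ and $\{V,W\} = \{\zeta_0,\zeta_i\}$ with $i \neq 0$.

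Conversely, let $q = 2$, $\ell \neq 3$, $V = \zeta_0$ and $W = \zeta_i$ with $i \neq 0$. Let~$T$ be
a point and $b \neq 0$. The $b$-weight space of every Weil module is~$H_b$, with its
unique extension to $UG(N_1)$. The fixed spaces of~$Z_T$ on~$V$ and~$W$ are $V^U$ and~$W^U$,
and these are Weil modules of $G(N_1)$. Hence $M_b \cong H_b \otimes (V^U \oplus W^U)$ has no
composition factor~$H_b$. So each non-trivial composition factor of~$M$ has level at
least~$2$.

Now let~$h$ be a non-degenerate form on a totally singular $2$-space~$T'$. It has a
unique decomposition $h = h_1 + h_2$ into two forms of rank~$1$. So
$$M_h = (V_{h_1} \otimes W_{h_2}) \oplus (V_{h_2} \otimes W_{h_1}).$$
Both summands are isomorphic to~$H_h$ as $U_{T'}$-modules, and the stabilizer of~$h$
interchanges them. Let $g \in \SL(T')$ have order~$3$ and fix~$h_1$ and~$h_2$. Realize the Weil
representation on functions on $\Hom(T',\F_4)$ with values in the Weil representation
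for $T'^\perp/T'$. Then~$g$ acts on the linear forms belonging to~$h_1$ and to~$h_2$ by
mutually inverse scalars of order~$3$. Hence $W_{h_1} \cong V_{h_1} \otimes \lambda$ and
$W_{h_2} \cong V_{h_2} \otimes \lambda^{-1}$ for a faithful character~$\lambda$ of $\langle g \rangle$. The two
summands are therefore not isomorphic for $U_{T'}\langle g \rangle$, and~$M_h$ is irreducible for
the stabilizer of~$h$.

It follows that~$M$ has exactly one non-trivial composition factor. As
$W \not\cong V^*$, it has no trivial submodule and no trivial quotient. Hence~$M$ is
irreducible.
\end{prf}

\begin{cor}\label{Max}
Let~$G$ be as in {\rm (O)} or~{\rm (U)} with $t \geq 8$, but not $\SU_n(2)$ with $3 \mid n$. Let~$G$
act absolutely irreducibly on the natural module~$M$ of a finite classical group~$X$ of
characteristic $\ell \neq p$. Then the image of~$G$ lies in no subgroup of~$X$ of Aschbacher
class $\mathcal{C}_4$ or~$\mathcal{C}_7$, unless $G = \SU_n(2)$, $\ell \neq 3$, and~$M$ is a form of
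$\zeta_0 \otimes \zeta_1$ or $\zeta_0 \otimes \zeta_2$.
\end{cor}
\begin{prf}
Otherwise~$G$ permutes the factors of a tensor decomposition of~$M$. Their number is at
most $\log_2 \dim M \leq \frac{1}{2}n^2\log_2 q$. This is less than~$q^{n-3}$, and thus less than
the index of any proper subgroup of~$G$ (see \cite[Theorem~5.2.2]{KL}). So~$G$ fixes each
factor. As~$G$ is its own universal covering group, the projective representations on
the factors lift to~$G$ over~$k$. Now apply Theorem~\ref{Main}.
\end{prf}

\begin{rem}
{\rm
In the situation of Corollary~\ref{Max}, and apart from its exceptions, let the image
of~$G$ lie in a closed connected semisimple subgroup~$\mathbf{K}$ of $\SL(M \otimes k)$. Then
$\mathbf{K}$ is simple, and by Steinberg's tensor product theorem $M \otimes k$ is a Frobenius
twist of a restricted $\mathbf{K}$-module. For these groups~$G$, this removes the twisted
tensor products which remain possible for $q \leq 3$ in \cite[Theorem~1]{MRT}.
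}
\end{rem}

\begin{rem}
{\rm
In view of \cite{MT}, the condition $t \geq 8$ omits only finitely many unitary and
orthogonal groups. The extension to $\GU_n(2)$ in Hypothesis~\ref{Basic} is used only in
the statement~$(*)$, and only for the factor of larger level. So the one case we leave
open for $\SU_n(2)$ with $n \geq 16$ is that of a Weil module tensored with a module of level
at least~$3$ which does not extend to $\GU_n(2)$. This requires $3 \mid n$.
}
\end{rem}

\begin{thebibliography}{99}

\bibitem{Asch} M.~Aschbacher, On the maximal subgroups of the finite classical groups,
\emph{Invent.\ Math.} 76 (1984), 469--514.

\bibitem{BHRD} J.~N.~Bray, D.~F.~Holt and C.~M.~Roney-Dougal, \emph{The maximal subgroups
of the low-dimensional finite classical groups}, Cambridge University Press, 2013.

\bibitem{DD} R.~Dipper and J.~Du, Harish-Chandra vertices, \emph{J.\ Reine Angew.\ Math.}
437 (1993), 101--130.

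\bibitem{GMST} R.~M.~Guralnick, K.~Magaard, J.~Saxl and P.~H.~Tiep, Cross characteristic
representations of symplectic and unitary groups, \emph{J.\ Algebra} 257 (2002), 291--347.

\bibitem{GH} S.~Gurevich and R.~Howe, Small representations of finite classical groups,
in: \emph{Representation theory, number theory, and invariant theory}, Progr.\ Math.\ 323,
Birkh\"auser, 2017.

\bibitem{Hiss} G.~Hiss, On maximal embeddings of finite quasisimple groups, arXiv preprint,
2019.

\bibitem{HHM} G.~Hiss, W.~J.~Husen and K.~Magaard, Imprimitive irreducible modules for
finite quasisimple groups, \emph{Mem.\ Amer.\ Math.\ Soc.} 234 (2015), no.~1104.

\bibitem{HM} G.~Hiss and G.~Malle, Low-dimensional representations of special unitary
groups, \emph{J.\ Algebra} 236 (2001), 745--767.

\bibitem{HL} R.~B.~Howlett and G.~I.~Lehrer, On Harish-Chandra induction and restriction
for modules of Levi subgroups, \emph{J.\ Algebra} 165 (1994), 172--183.

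\bibitem{KL} P.~Kleidman and M.~Liebeck, \emph{The subgroup structure of the finite
classical groups}, Cambridge University Press, 1990.

\bibitem{MMT} K.~Magaard, G.~Malle and P.~H.~Tiep, Irreducibility of tensor squares,
symmetric squares and alternating squares, \emph{Pacific J.\ Math.} 202 (2002), 379--427.

\bibitem{MRT} K.~Magaard, G.~R\"ohrle and D.~M.~Testerman, On the irreducibility of
symmetrizations of cross-characteristic representations of finite classical groups,
\emph{J.\ Pure Appl.\ Algebra} 217 (2013), 1427--1446.

\bibitem{MT} K.~Magaard and P.~H.~Tiep, Irreducible tensor products of representations of
finite quasi-simple groups of Lie type, in: \emph{Modular representation theory of finite
groups}, de Gruyter, 2001, 239--262.

\bibitem{Sh} F.~Shahidi, On certain $L$-functions, \emph{Amer.\ J.\ Math.} 103 (1981),
297--355.

\end{thebibliography}

\end{document}
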